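\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{{\mathrm e}}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\y}{\mathbf y}
\newcommand{\ty}{\widetilde{\mathbf y}}
\newcommand{\OO}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Multisummability in inner problems]{Multisummability of formal invariant manifolds in inner problems associated with local bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study formal series solutions of analytic equations $F\y'_x+\y'_\theta=\mathbf G$, periodic in $\theta$, along which $F=x^{k+1}+\OO(x^{k+2})$. Such series describe the two-dimensional invariant manifolds of inner problems in local bifurcations. Kristiansen recently proved $1$-summability for a class with $k=1$ and $\mathbf G=-x\mathbf A\y+\OO(x^2)$, where $\mathbf A$ is positive and diagonal. We remove all assumptions on $k$ and $\mathbf G$: every formal solution is multisummable, uniformly on every smaller strip in $\theta$. It follows that formal invariant curves of diffeomorphisms tangent to the identity are multisummable in any dimension, unless they consist of fixed points. This answers a question recorded by L\'opez-Hernanz and Sanz S\'anchez. For Kristiansen's equation with arbitrary $\mathbf A$, we also find the leading term of the difference between the two sums whenever this difference is nonzero, and we answer his question on the first Stokes constant. The applications include degenerate zero-Hopf and Hopf-Hopf singularities.
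\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The object of this paper is the quasilinear partial differential equation
\begin{equation}\label{main}
F(x,\y,\theta)\,\y'_x+\y'_\theta=\mathbf G(x,\y,\theta)
\end{equation}
for $\y=\y(x,\theta)\in\C^n$. The scalar $F$ and the vector $\mathbf G$ are analytic on $B_\kappa\times B_\kappa^n\times\T_\zeta$. Here $B_\kappa\subset\C$ and $B^n_\kappa\subset\C^n$ are balls around the origin and $\T_\zeta=\{\theta\in\C/(2\pi\mathbb Z):|\operatorname{Im}\theta|<\zeta\}$. Graphs of solutions are invariant manifolds of
\[
\dot x=F(x,\y,\theta),\qquad \dot\y=\mathbf G(x,\y,\theta),\qquad\dot\theta=1.
\]
Our starting point is the work \cite{K} of Kristiansen on the special case
\begin{equation}\label{Keq}
x^2\big(1+xF_0+x^2F_1(x,\y,\theta)\big)\y'_x+\y'_\theta+x\mathbf A\y=x^2\mathbf G_1(x,\y,\theta),\qquad F_0\in\C,
\end{equation}
which he derived from the inner problems of two reversible bifurcations. For diagonal $\mathbf A$ with positive entries, \cite[Theorem 1.1]{K} shows that the formal solution is $1$-summable along the two real directions, for $\theta$ in a thin strip.

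By a \emph{formal solution} of \eqref{main} we mean a solution $\ty=\sum_{\beta\ge1}\mathbf a_\beta(\theta)x^\beta$ with coefficients analytic on $\T_\zeta$. Our only hypothesis is that the motion on the formal manifold is parabolic:
\begin{equation}\label{hyp}
F(x,\ty,\theta)=x^{k+1}+\OO(x^{k+2})\quad\text{for some }k\in\mathbb N.
\end{equation}
The linearization of \eqref{main} along $\ty$ is $F\mathbf v'_x+\mathbf v'_\theta=\mathbf J\mathbf v$, where
\begin{equation}\label{J}
\mathbf J(x,\theta):=\mathbf G'_{\y}(x,\ty,\theta)-\ty'_x\,F'_{\y}(x,\ty,\theta)
\end{equation}
is a formal series of matrices. The \emph{multipliers} of $\ty$ are the eigenvalues of the monodromy matrix of $\mathbf v'_\theta=\mathbf J(0,\theta)\mathbf v$. We call $\omega\in\C$ a \emph{Floquet exponent} if $\e^{2\pi\omega}$ is a multiplier. The main result is stated next, and its terminology is recalled directly afterwards.

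\begin{theorem}\label{thm1}
Let $\ty$ be a formal solution of \eqref{main} satisfying \eqref{hyp}. Then there are rational numbers $0<k_1<\dots<k_r=k$ and closed discrete sets $\Sigma_1,\dots,\Sigma_{r-1}\subset\mathbb R$ such that the following holds with
\[
\Sigma_r:=\overline{\{d\in\mathbb R:\ \omega\e^{-ikd}>0\text{ for some Floquet exponent }\omega\}}.
\]
For every $\xi\in(0,\zeta)$ and every admissible $(d_1,\dots,d_r)$ with $d_l\notin\Sigma_l$ for all $l$, the series $\ty$ is $(k_1,\dots,k_r)$-summable in the multidirection $(d_1,\dots,d_r)$, uniformly on $\T_\xi$, and its sum solves \eqref{main}.

Moreover $r=1$, so that $\ty$ is $k$-summable, in each of the following cases:
\begin{itemize}
\item[(a)] $\mathbf J=\OO(x^k)$;
\item[(b)] $1$ is not a multiplier;
\item[(c)] $k=1$ and the multiplier $1$ is semisimple.
\end{itemize}
\end{theorem}

We use \'Ecalle's definition of multisummability, see \cite{Bal,Bra,MR}. For $0<p<q$, the formal Borel transform, the Laplace transform and the acceleration operator are
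\begin{gather*}
\mathcal B_p[x^\beta]=\frac{w^{\beta-p}}{\Gamma(\beta/p)},\qquad
\mathcal L_p[f](x)=\int_0^{\infty\e^{id}}f(w)\e^{-(w/x)^p}d(w^p),\\
\mathcal A_{q,p}[f](w)=w^{-q}\int_0^{\infty\e^{id}}C_{q/p}\big((v/w)^p\big)f(v)\,d(v^p),
\end{gather*}
where $C_a(t)=\frac1{2\pi i}\int\exp(u-tu^{1/a})du$ along a Hankel contour. Put
\[
\mu_l^{-1}:=k_l^{-1}-k_{l+1}^{-1}\quad(l<r),\qquad\mu_r:=k_r.
\]
A multidirection is \emph{admissible} if $|d_{l+1}-d_l|\le\pi/(2\mu_l)$ for $l<r$. A series $\widetilde f$ is summable in this multidirection if $f_1:=\mathcal B_{k_1}\widetilde f$ converges for small $w\ne0$ and if, for $l=1,\dots,r$ in turn, $f_l$ extends to an infinite sector around $d_l$ with exponential growth of order at most $\mu_l$. Here $f_{l+1}:=\mathcal A_{k_{l+1},k_l}f_l$. The sum $\mathcal L_{k_r}f_r$ is then asymptotic to $\widetilde f$ on a local sector around $d_r$ of opening greater than $\pi/k_r$. ``Uniformly on $\T_\xi$'' means that all this takes place in the Banach space of bounded analytic functions on $\T_\xi$.

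\begin{remark}
Three examples show the limits of any such statement.
\begin{itemize}
\item[(i)] Condition \eqref{hyp} cannot be omitted. For $F=0$, $\mathbf G=0$, every series in $x$ is a solution.
\item[(ii)] Levels below $k$ do occur. The equation $x^3y'_x+y'_\theta=x^2-xy$ is solved by Euler's series $\sum(-1)^{\beta-1}(\beta-1)!\,x^\beta$, which is not $2$-summable.
\item[(iii)] The set $\Sigma_r$ cannot be reduced. Consider $x^2y'_x+y'_\theta=\lambda y+x\sum_\alpha g_\alpha\e^{i\alpha\theta}$ with $\lambda\notin i\mathbb Z$ and all $g_\alpha\ne0$. The Fourier coefficients of $\mathcal B_1\widetilde y$ are $g_\alpha/(w+i\alpha-\lambda)$, so there is a pole at every Floquet exponent.
\end{itemize}
\end{remark}

We now return to \eqref{Keq} and allow any $\mathbf A\in\C^{n\times n}$. There is a unique formal solution if no eigenvalue of $\mathbf A$ is a negative integer (Lemma \ref{formal}). Every formal solution falls under case (a), with $\Sigma_1=\frac\pi2+\pi\mathbb Z$. For any $\chi\in(0,\pi)$ and $\xi<\zeta$, its sums therefore combine to two solutions $\y^\pm$ on $S^\pm\times\T_\xi$, where
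\[
S^\pm=\{0<|x|<\delta,\ |\operatorname{Arg}(\pm x)|<(\pi+\chi)/2\}
\]
and $\delta>0$ is small. This contains \cite[Theorem 1.1]{K}. Our second result concerns $\Delta\y:=\y^+-\y^-$ on the upper component $S^\uparrow$ of $S^+\cap S^-$. The lower component is reduced to the upper one by $(x,\theta)\mapsto(-x,-\theta)$.

\begin{theorem}\label{thm2}
Let $\ty$ be a formal solution of \eqref{Keq} with $\mathbf A\in\C^{n\times n}$. Either $\Delta\y\equiv0$ on $S^\uparrow\times\T_\xi$, or there are $\nu\in\mathbb N$ and $\mathbf c\in\C^n\setminus\{0\}$ such that, on this set,
\begin{equation}\label{Delta}
\Delta\y(x,\theta)=\e^{-i\nu(\theta+x^{-1}+F_0\log x)}\,\mathbf R(x,\theta)\,x^{-\mathbf S}x^{-\mathbf N}\mathbf c .
\end{equation}
The analytic matrix $\mathbf R=\mathbf I+\OO(x)$ has an asymptotic power series in $x$, uniformly on $\T_\xi$. The matrix $\mathbf S$ is the semisimple part of $\mathbf A$, and $\mathbf N$ is nilpotent. If no two eigenvalues of $\mathbf A$ differ by a nonzero integer, then $x^{-\mathbf S}x^{-\mathbf N}=x^{-\mathbf A}$.

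In particular, $\ty$ diverges if and only if the second alternative holds on at least one component of $S^+\cap S^-$.
\end{theorem}

Along $x=ip$, a nonzero difference is thus of size $\e^{-\nu/p}$ up to powers of $p$. The term of size $\e^{-1/p}$ is the subject of \cite[Theorem 1.2]{K}, where its coefficient, which may vanish, is called $\mathbf C_{-1}$. In that formula the factor $p^{-\mathbf A}$ stands to the left of the smooth remainder. For $n\ge2$ this has to be corrected as in \eqref{Delta}, see Remark \ref{order}.

It is also observed in \cite{K} that $\mathbf C_{-1}\ne0$ forces the coefficient of $\e^{-i\theta}$ in $\ty$ to diverge. The converse is left open there, with the expectation that it fails. We confirm this.

\begin{proposition}\label{counter}
There is a real-analytic and reversible equation \eqref{Keq}, with $n=1$ and $\mathbf A=1$, for which $\mathbf C_{-1}=0$ although the coefficient of $\e^{-i\theta}$ in $\ty$ diverges.
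\end{proposition}

\subsection{Formal invariant curves of diffeomorphisms}
The restriction of $\ty$ to $\theta=0$ is a formal invariant curve of the return map. Conversely, maps can be suspended, and this gives the following consequence of Theorem \ref{thm1}.

\begin{corollary}\label{curves}
Let $f$ be a germ of a biholomorphism of $(\C^{n+1},0)$ tangent to the identity. Every irreducible formal invariant curve of $f$ that is not contained in the set of fixed points has a multisummable parametrization, with a discrete set of excluded directions at each level.
\end{corollary}

L\'opez-Hernanz and Sanz S\'anchez \cite[Section 2]{LS} describe the multisummability of such curves as an open question. We are not aware of a later answer.

\subsection{Discussion}
For ordinary differential equations, multisummability of formal solutions is a theorem of Braaksma \cite{Bra}. Braaksma and Faber \cite{BF} treat classes of difference equations $\y(z+1)=\mathbf G(z,\y(z))$, where the motion of $z$ is a translation that does not depend on the unknown. Particular inner equations have been analysed by resurgence, see for example \cite{OSS}.

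For maps, case (a) of Theorem \ref{thm1} corresponds to a nondegenerate characteristic direction. There \'Ecalle \cite{Eca} and Hakim \cite{Hak} constructed parabolic curves. \'Ecalle's route goes through summability and resurgence, see the survey \cite{LH2}, and L\'opez-Hernanz \cite{LH} proved summability in dimension two. Case (a) is therefore a version with the parameter $\theta$ of known results. The contribution of Theorem \ref{thm1} is that nothing is assumed about the transverse dynamics.

Our proof follows Braaksma's scheme of continuing and accelerating one level at a time. We implement it with the convolution algebras of Bonckaert and De Maesschalck \cite{BDM}, combined with Fourier series as in \cite{K}. The weights are superexponential, of the kind used by Costin and Tanveer \cite{CT}. The difficulty specific to \eqref{main} is that the quasilinear term loses a $\theta$-derivative, while the equations of lower level lose powers of $x$. We overcome both losses by averaging the linearization and then scaling the mean and the oscillating part of the unknown differently (Section \ref{sec:nf}).

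For Theorem \ref{thm2}, we view the difference as a solution of a linear equation and straighten its characteristics. This is a familiar device, used for the zero-Hopf singularity in \cite{BCS}.

\subsection{The zero-Hopf and Hopf-Hopf bifurcations}
The two examples in \cite{K} are reversible and depend on a normal form coefficient $b$. The values $b\in[-1,0]$ are excluded for the zero-Hopf singularity, and $b=0$ is excluded for the Hopf-Hopf singularity. Theorem \ref{thm1} requires no symmetry. For the zero-Hopf singularity it covers all $b\neq0$ outside one sequence. Under a nondegeneracy condition it also covers $b=0$ in both problems, where the levels change. Finally, it allows additional hyperbolic or elliptic directions (Remark \ref{extra}), which cannot in general be removed by an analytic center manifold reduction.

\subsection{Outline}
Sections \ref{sec:zh} and \ref{sec:hh} treat the two bifurcations. In Section \ref{sec:nf} we turn \eqref{main} into an infinite system of ordinary differential equations with finitely many levels. Section \ref{sec:alg} introduces the Banach spaces, and Section \ref{sec:borel} proves Theorem \ref{thm1} and Corollary \ref{curves}. Section \ref{sec:diff} proves Theorem \ref{thm2} and Proposition \ref{counter}. Throughout, $\langle\cdot\rangle$ is the mean value in $\theta$.

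\section{The zero-Hopf bifurcation}\label{sec:zh}
Following \cite{K}, we take the inner problem to be the system at the bifurcation value:
\[
\dot x=-x^2-a(y^2+z^2)+\OO_3,\qquad\dot y=bxy-z+\OO_3,\qquad\dot z=bxz+y+\OO_3 .
\]
Here $a\ne0$, and $\OO_m$ stands for real-analytic terms of order at least $m$. The blowup $(x,y,z)=r_1(1,\rho_1\cos\theta,\rho_1\sin\theta)$ gives, for $\rho_1\neq0$,
\begin{equation}\label{zh}
\begin{aligned}
\dot r_1&=r_1^2\big(-1-a\rho_1^2+\OO(r_1)\big),\\
\dot\rho_1&=r_1\big(\rho_1(1+b+a\rho_1^2)+\OO(r_1)\big),\qquad\dot\theta=1+\OO(r_1^2).
\end{aligned}
\end{equation}

\begin{proposition}\label{propzh}
Let $b\notin\{-2/m:m=2,3,\dots\}$ and $\rho_*=i\sqrt{(1+b)/a}$. Then \eqref{zh} has a unique formal invariant manifold $\rho_1=\rho_*+\widetilde y(r_1,\theta)$ with $\widetilde y=\OO(r_1)$.
\begin{itemize}
\item[(i)] If $b\ne0$, then $\widetilde y$ is $1$-summable in all directions except $\pm\pi/2$.
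\item[(ii)] If $b=0$ and $\dot r_1=cr_1^{k+1}+\OO(r_1^{k+2})$ on the manifold, with a constant $c\ne0$, then $k\ge2$ and $\widetilde y$ is $(k-1,k)$-summable.
\end{itemize}
\end{proposition}
\begin{proof}
After division by $\dot\theta$, the invariance equation is \eqref{main} with $F=r_1^2f$ and $G=r_1g$. At $r_1=y=0$ we have $f=b$, $g=0$ and $g'_y=-2(1+b)$. Since $b\beta+2(1+b)\ne0$ for all $\beta\in\mathbb N$, Lemma \ref{formal} gives $\widetilde y$. Moreover $J=-2(1+b)r_1+\OO(r_1^2)$. A linear scaling of $r_1$ achieves \eqref{hyp}, and (i) is case (a) of Theorem \ref{thm1}. In (ii), $k\ge2$ because $f=0$ at the origin. The scalar series $B$ in \eqref{avg} below has a simple zero, so Lemma \ref{system} gives the levels $k-1$ and $k$.
\end{proof}

\section{The resonant Hopf-Hopf bifurcation}\label{sec:hh}
In complex notation, the normal form used in \cite{K} reads, at the bifurcation value,
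\begin{align*}
\dot Z_1&=i(1+\Omega)Z_1+Z_2+\OO_5,\\
\dot Z_2&=i(1+\Omega)Z_2+(-b|Z_1|^2+cL)Z_1+\OO_5 .
\end{align*}
Here $b,c\in\mathbb R$, $L=\operatorname{Im}(\overline Z_1Z_2)$, and $\Omega$ is a real linear combination of $|Z_1|^2$ and $L$. Let $b_5$ be the coefficient of $|Z_1|^4Z_1$ in the second equation; it is real for reversible systems. We consider two cases:
\[
b\ne0:\quad k=1,\ \psi_*^2=-b/2;\qquad\qquad b=0,\ b_5\in\mathbb R\setminus\{0\}:\quad k=2,\ \psi_*^2=b_5/3 .
\]
Put $Z_1=r_1\e^{i\theta}$ and $Z_2=r_1^{k+1}(\psi_1+iL_1)\e^{i\theta}$, separate real and imaginary parts, and then let all variables be complex. This gives
\begin{equation}\label{hh}
\begin{aligned}
\dot r_1&=r_1^{k+1}(\psi_1+\OO(r_1)),&\dot\psi_1&=r_1^k\big(h_1-(k+1)\psi_1^2+L_1^2+\OO(r_1)\big),\\
\dot\theta&=1+\OO(r_1),&\dot L_1&=r_1^k\big(h_2-(k+2)\psi_1L_1+\OO(r_1)\big).
\end{aligned}
\end{equation}
For $k=1$ we have $h_1=-b$ and $h_2=0$. For $k=2$, the functions $h_1-cL_1$ and $h_2$ are trigonometric polynomials in $\theta$ with mean values $b_5$ and $0$.

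\begin{proposition}\label{prophh}
In both cases, \eqref{hh} has a unique formal invariant manifold $(\psi_1,L_1)=(\psi_*,0)+\ty(r_1,\theta)$ with $\ty=\OO(r_1)$. It is $k$-summable in every direction in which $\psi_*r_1^k\notin i\mathbb R$.
\end{proposition}
\begin{proof}
Divide by $\dot\theta$. Lemma \ref{formal} applies with the constant $\psi_*$ and a triangular matrix with diagonal entries $2(k+1)\psi_*$ and $(k+2)\psi_*$. In the variable $x=\psi_*^{1/k}r_1$ we are in case (a) of Theorem \ref{thm1}.
\end{proof}

\begin{remark}\label{extra}
Suppose that one of the systems with $b\ne0$ is the reduction of a larger analytic system to its formal center manifold $\mathbf v=\widetilde{\mathbf h}$. Assume that the linear part $\mathbf J_*$ in the extra variables $\mathbf v$ has no eigenvalue in $i\mathbb Z$. Put $\mathbf v=\mathbf h+r_1^5\mathbf v_1$, where $\mathbf h$ is the Taylor polynomial of $\widetilde{\mathbf h}$ of degree $5$. Then $\dot{\mathbf v}_1=\mathbf J_*\mathbf v_1+\OO(r_1)$, so $\mathbf J(0,\theta)=\operatorname{diag}(0,\mathbf J_*)$. By case (c), the formal manifold is $1$-summable in the full phase space.
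\end{remark}

\section{Normal form}\label{sec:nf}
Fix $0<\xi<\xi'<\zeta$, and write $F(x,\ty,\theta)=x^{k+1}\widetilde\Phi$ with $\widetilde\Phi=1+\OO(x)$.

\subsection{The linear part}
By Floquet theory, $\mathbf v'_\theta=\mathbf J(0,\theta)\mathbf v$ has a fundamental matrix $\mathbf T_0(\theta)\e^{\Lambda\theta}$ with $\mathbf T_0$ analytic and invertible on $\T_\zeta$. We choose the eigenvalues of $\Lambda$ with imaginary parts in $[0,1)$.

\begin{lemma}\label{averaging}
There are formal series $\mathbf T=\sum_{\beta\ge0}\mathbf T_\beta(\theta)x^\beta$, with coefficients analytic on $\T_\zeta$, and $\mathbf B=\Lambda+\sum_{\beta\ge1}\mathbf B_\beta x^\beta$, with constant coefficients, such that
\begin{equation}\label{gauge}
x^{k+1}\widetilde\Phi\,\mathbf T'_x+\mathbf T'_\theta+\widetilde\Phi\,\mathbf T\mathbf B=\mathbf J\mathbf T .
\end{equation}
If $\mathbf J=x^q\mathbf J_q(\theta)+\OO(x^{q+1})$ with $q\ge1$, we can take $\mathbf T_0=\mathbf I$ and $\mathbf B=x^q\langle\mathbf J_q\rangle+\OO(x^{q+1})$.
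\end{lemma}
\begin{proof}
With $\mathbf T_\beta=\mathbf T_0\mathbf Y_\beta$, the terms of order $\beta\ge1$ give
\[
\mathbf Y_\beta'+\mathbf Y_\beta\Lambda-\Lambda\mathbf Y_\beta+\mathbf B_\beta=\text{known terms}.
\]
Let $\mathbf B_\beta$ be the mean of the right-hand side, and let $\langle\mathbf Y_\beta\rangle=0$. By the choice of $\Lambda$, the operators $i\alpha-\operatorname{ad}\Lambda$, $\alpha\in\mathbb Z\setminus\{0\}$, have uniformly bounded inverses. This determines the other Fourier coefficients of $\mathbf Y_\beta$. In the last statement $\Lambda=0$, and the known terms are $0$ for $\beta<q$ and $\mathbf J_q$ for $\beta=q$.
\end{proof}

We apply the Hukuhara--Turrittin theorem (\cite[Chapter 3]{Bal}, \cite[\S19]{Was}) to the averaged equation
\begin{equation}\label{avg}
x^{k+1}\mathbf u'=\mathbf B(x)\mathbf u .
\end{equation}
It provides $m\in\mathbb N$ and a gauge transformation in $GL_n(\C((x^{1/m})))$ that replaces $\mathbf B$ by $\mathbf D(x)+x^k\mathbf C$. Here $\mathbf C$ is constant, $\mathbf D=\operatorname{diag}(D_1,\dots,D_n)$ is a polynomial in $x^{1/m}$ containing only powers $x^s$ with $0\le s<k$, and the $D_a(0)$ are the eigenvalues of $\Lambda$.

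This transformation is independent of $\theta$, so we can absorb it into $\mathbf T$. Multiplying $\mathbf T$ by a power of $x$ only shifts $\mathbf C$. We may therefore assume that \eqref{gauge} holds with $\mathbf B=\mathbf D+x^k\mathbf C$, and that $\mathbf T$ and $x^h\mathbf T^{-1}$ are power series in $x^{1/m}$ for some $h\in\mathbb N$. The leading coefficient of $\det\mathbf T$ is a nonzero multiple of $\det\mathbf T_0$.

\begin{remark}\label{onelevel}
In cases (a)--(c) of Theorem \ref{thm1}, each $D_a$ satisfies $D_a\equiv0$ or $D_a(0)\ne0$. In case (a), \eqref{avg} has a regular singular point, so $\mathbf D=0$. In case (b), $\Lambda$ is invertible. In case (c), formally split off the block of \eqref{avg} that belongs to the eigenvalue $0$ of $\Lambda$. Its matrix is $\OO(x)$, so this block is regular singular.
\end{remark}

\subsection{Blowup}
Fix an integer $M\ge\max\{h+2k+2,\,2\Vert\mathbf C\Vert\}$, where $\C^n$ carries the $\ell^1$-norm. Let $\y_*$ and $\mathbf T_*$ be the truncations of $\ty$ and $\mathbf T$ after the power $x^{2M}$, and put
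\begin{equation}\label{blowup}
\y=\y_*+\mathbf v,\qquad\mathbf v=x^M\mathbf T_*\mathbf u .
\end{equation}

\begin{lemma}\label{prepared}
The substitution \eqref{blowup} turns \eqref{main} into
\begin{equation}\label{prep}
x^{k+1}\mathbf u'_x+\mathbf u'_\theta-\big(\mathbf D+x^k(\mathbf C-M)\big)\mathbf u=x\phi(x,\mathbf u,\theta)\,\mathbf u'_\theta+x^{k+1}\mathbf H(x,\mathbf u,\theta),
\end{equation}
where the scalar $\phi$ and the vector $\mathbf H$ are bounded analytic functions of small $(x^{1/m},\mathbf u)$ and $\theta\in\T_{\xi'}$. The series $\ty$ becomes a formal solution $\widetilde{\mathbf u}=\OO(x^{2k+1})$.
\end{lemma}
\begin{proof}
Since $\mathbf T_*=\mathbf T(\mathbf I+\OO(x^{2M-h}))$, the matrix $x^h\mathbf T_*^{-1}$ is analytic for small $x^{1/m}$ and $\theta\in\T_{\xi'}$. Taylor expansion in $\mathbf v=\OO(x^M)$ gives
\[
F(x,\y,\theta)(\y_*)'_x+(\y_*)'_\theta-\mathbf G(x,\y,\theta)=-\mathbf J\mathbf v+\OO(x^{2M}).
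\]
It also gives $F(x,\y,\theta)=x^{k+1}\Phi$ with $\Phi=\widetilde\Phi+\OO(x^{M-k-1})$. Hence \eqref{main} reads $x^{k+1}\Phi\mathbf v'_x+\mathbf v'_\theta-\mathbf J\mathbf v=\OO(x^{2M})$. Multiply by $x^{-M}\mathbf T_*^{-1}$ and use \eqref{gauge}:
\[
\Phi\big(x^{k+1}\mathbf u'_x-(\mathbf B-Mx^k)\mathbf u\big)+\mathbf u'_\theta=\OO(x^{M-h-k-1}).
\]
The right-hand side is analytic and contains no derivative of $\mathbf u$. Division by $\Phi=1+\OO(x)$ gives \eqref{prep}. Finally, $\widetilde{\mathbf u}=x^{-M}\mathbf T_*^{-1}(\ty-\y_*)=\OO(x^{M+1-h})$.
\end{proof}

The substitution $x=m^{1/k}\bar x^m$ preserves the form of \eqref{prep}, with $(k,\mathbf C,M)$ replaced by $(mk,m\mathbf C,mM)$. In the definition of multisummability it multiplies the levels by $m$ and divides the directions by $m$. We therefore assume $m=1$ from now on.

\subsection{An infinite system}
Let $\mathcal F_0$ be the Banach algebra of Fourier series with $\Vert u\Vert_0=\sum_\alpha|u_\alpha|\e^{\xi|\alpha|}<\infty$. Let $\mathcal F$ be the Banach space of sequences $U=(U_j)$, indexed by $j=(\alpha,a)\in\mathbb Z\times\{1,\dots,n\}$, with the norm
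\[
|U|=\sum_{\alpha,a}(1+|\alpha|)\e^{\xi|\alpha|}|U_{(\alpha,a)}|.
\]
We write $U_\alpha=(U_{(\alpha,a)})_a\in\C^n$ and give the oscillating part of $\mathbf u$ an extra factor $x^k$:
\begin{equation}\label{split}
\mathbf u=U_0(x)+x^k\mathbf u_{\rm osc},\qquad\mathbf u_{\rm osc}=\sum_{\alpha\ne0}U_\alpha(x)\e^{i\alpha\theta}.
\end{equation}
Each index $j=(\alpha,a)$ is assigned a level $p_j\in\{0,\dots,k\}$ and a number $\omega_j\neq0$:
\[
(p_j,\omega_j)=\begin{cases}
(k,\ D_a(0)-i\alpha)&\text{if }\alpha\ne0,\\
(p,\ \omega)&\text{if }\alpha=0\text{ and }D_a=\omega x^{k-p}+\OO(x^{k-p+1}),\ \omega\ne0,\\
(0,\ -M)&\text{if }\alpha=0\text{ and }D_a\equiv0 .
\end{cases}
\]
By the choice of $\Lambda$ we have $|\omega_j|\ge c(1+|\alpha|)$ for some $c>0$. The $\omega_j$ with $p_j=k$ are exactly the nonzero Floquet exponents. At most $n$ indices have $p_j<k$.

\begin{lemma}\label{system}
Under \eqref{split}, equation \eqref{prep} is equivalent to the system
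\begin{equation}\label{sys}
x^{k+1}U_j'=\omega_jx^{k-p_j}\big(U-KU-x\mathcal N(x,U)\big)_j .
\end{equation}
Here $\mathcal N$ is analytic from a neighborhood of the origin in $\C\times\mathcal F$ to $\mathcal F$. The operator $K$ is linear with $\Vert K\Vert\le\frac12$, and $(KU)_j=0$ unless $p_j=0$. The system has exactly one solution $\widetilde U\in x\mathcal F[[x]]$. Both $\widetilde U$ and $x\mathcal N(x,0)$ are $\OO(x^{k+1})$.
\end{lemma}
\begin{proof}
The right-hand side of \eqref{prep} equals $x^{k+1}\mathbf Q$, where $\mathbf Q=\phi\,\partial_\theta\mathbf u_{\rm osc}+\mathbf H$. Since $\xi<\xi'$, the Taylor coefficients of $\phi$ and $\mathbf H$ in $(x,\mathbf u)$ obey geometric bounds in $\mathcal F_0$. Moreover, $U\mapsto\partial_\theta\mathbf u_{\rm osc}$ is bounded from $\mathcal F$ to $\mathcal F_0^n$. Thus $(x,U)\mapsto\mathbf Q$ is analytic with values in $\mathcal F_0^n$. The Fourier coefficients of \eqref{prep} are
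\begin{align*}
x^{k+1}U_0'&=\big(\mathbf D+x^k(\mathbf C-M)\big)U_0+x^{k+1}\mathbf Q_0,\\
x^{k+1}U_\alpha'&=\big(\mathbf D-i\alpha+x^k(\mathbf C-M-k)\big)U_\alpha+x\mathbf Q_\alpha,\qquad\alpha\ne0 .
\end{align*}
Factoring out $\omega_jx^{k-p_j}$ gives \eqref{sys}, with $(KU)_j=M^{-1}(\mathbf CU_0)_a$ when $p_j=0$. Division by the $\omega_j$ is bounded from $\mathcal F_0^n$ to $\mathcal F$, so $\mathcal N$ takes values in $\mathcal F$.

Let $\Pi$ be the projection onto the indices with $p_j=0$. The coefficient of $x^\beta$ in a formal solution is obtained from the earlier ones by inverting $I+\beta M^{-1}\Pi-K$. This is possible since $\Vert K\Vert\le\frac12$. Hence $\widetilde U$ is unique, and it corresponds to $\widetilde{\mathbf u}$ under \eqref{split}. Therefore $\widetilde U=\OO(x^{k+1})$, and inserting this into \eqref{sys} shows that $x\mathcal N(x,0)=\OO(x^{k+1})$.
\end{proof}

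We let $k_1<\dots<k_r=k$ be the positive values of $p_j$, and define
\begin{equation}\label{Sigma}
\Sigma_l:=\overline{\{d\in\mathbb R:\ \omega_j\e^{-ik_ld}>0\text{ for some $j$ with }p_j=k_l\}}.
\end{equation}
These data do not depend on $\xi$ and have the form stated in Theorem \ref{thm1}. By Remark \ref{onelevel}, $r=1$ in cases (a)--(c).

\section{Banach convolution algebras for several levels}\label{sec:alg}
In this section $p=k_l$ and $\mu=\mu_l\ge p$. Under $\mathcal B_p$, products become convolutions
\[
(f\star g)(w)=w^p\int_0^1f\big(w(1-t)^{1/p}\big)\,g\big(wt^{1/p}\big)\,dt,
\]
and $x^{p+1}\partial_x$ becomes multiplication by $pw^p$. Multiplication by $x^\beta$ becomes
\[
X^\beta f:=\frac{w^{\beta-p}}{\Gamma(\beta/p)}\star f,\qquad X^0f:=f .
\]
We have $X^\beta X^{\beta'}=X^{\beta+\beta'}$, and $X^p$ is integration with respect to $w^p$. Hence each $X^\beta$ is injective on continuous functions that are bounded near $0$. The value of $f\star g$ or $X^\beta f$ at $w$ involves only the segment $(0,w]$.

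\subsection{The norm}
For functions on a disc, a sector or a ray issuing from the origin, and for $\eta\ge2$, we define
\[
\Vert f\Vert_\eta:=\sup_w\frac{|f(w)|}{W(|w|^p)},\qquad W(s):=\frac{\e^{\eta(s+s^\gamma)}}{1+\eta^2s^2},\qquad\gamma:=\frac\mu p\ge1 .
\]
The weight $W$ is increasing and $W\ge1$. A finite norm implies exponential growth of order at most $\mu$. The term $s^\gamma$ is included for the sake of (iii) below, which says that derivatives of higher level are small operators.

\begin{lemma}\label{norms}
The following estimates hold.
\begin{itemize}
\item[(i)] $\Vert f\star g\Vert_\eta\le4\pi\eta^{-1}\Vert f\Vert_\eta\Vert g\Vert_\eta$.
\item[(ii)] $\Vert X^\beta f\Vert_\eta\le5(2/\eta)^{\beta/p}\Vert f\Vert_\eta$ for $\beta>0$.
\item[(iii)] $\Vert X^\beta[w^pf]\Vert_\eta\le5(2/\eta)^{\beta/p}\Vert f\Vert_\eta$ if $l<r$ and $\beta\ge k_{l+1}-p$.
\end{itemize}
\end{lemma}
\begin{proof}
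Let $s=|w|^p$ and $0\le\sigma\le s$. For (i), we combine $\sigma^\gamma+(s-\sigma)^\gamma\le s^\gamma$ with the estimate from \cite{BDM}:
\[
\int_0^s\frac{(1+\eta^2s^2)\,d\sigma}{(1+\eta^2\sigma^2)(1+\eta^2(s-\sigma)^2)}\le8\int_0^\infty\frac{d\sigma}{1+\eta^2\sigma^2}=\frac{4\pi}\eta .
\]
Next, $s^\gamma-(s-\sigma)^\gamma\ge\sigma s^{\gamma-1}$ and
\[
\frac{1+\eta^2s^2}{1+\eta^2(s-\sigma)^2}\le2(1+\eta^2\sigma^2)\le5\e^{\eta\sigma/2}.
\]
Hence $W(s-\sigma)\le5W(s)\exp(-\frac12\eta\sigma(1+s^{\gamma-1}))$. With $a=\beta/p$, it follows that
\[
\int_0^s\frac{\sigma^{a-1}}{\Gamma(a)}W(s-\sigma)\,d\sigma\le5\,(2/\eta)^a(1+s^{\gamma-1})^{-a}\,W(s).
\]
This proves (ii). In (iii) the factor $w^p$ contributes at most $s$. Since $\gamma-1=p/(k_{l+1}-p)$, we have $a(\gamma-1)\ge1$, and therefore $s\le(1+s^{\gamma-1})^a$.
\end{proof}

\subsection{The nonlinearity}
By Lemma \ref{system},
\[
x\mathcal N(x,U)=\sum_{\beta>k}x^\beta\mathcal N_{\beta,0}+\sum_{\beta,m\ge1}x^\beta\mathcal N_{\beta,m}(U,\dots,U),
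\]
with $m$-linear maps satisfying $\Vert\mathcal N_{\beta,m}\Vert\le c_0^{\beta+m}$ for some $c_0$. For $\mathcal F$-valued $f$ we put
\begin{equation}\label{Nhat}
\widehat{\mathcal N}[f]:=\sum_{\beta>k}(X^{\beta-p}1)\,\mathcal N_{\beta,0}+\sum_{\beta,m\ge1}X^\beta\mathcal N_{\beta,m}(f^{\star m}).
\end{equation}
Here $\mathcal N_{\beta,m}(f^{\star m})$ is the $m$-fold convolution with $\mathcal N_{\beta,m}$ in place of the product.

\begin{lemma}\label{small}
Fix $R>0$. For large $\eta$, the series \eqref{Nhat} converges uniformly on the ball $\Vert f\Vert_\eta\le R$. Its supremum and its Lipschitz constant on this ball tend to $0$ as $\eta\to\infty$, independently of the domain.
\end{lemma}
\begin{proof}
By Lemma \ref{norms}, the terms of the first sum have norm at most $5c_0^\beta(2/\eta)^{(\beta-p)/p}$. Those of the second have norm at most $5c_0^{\beta+m}(2/\eta)^{\beta/p}(4\pi/\eta)^{m-1}R^m$, and Lipschitz constant at most $m/R$ times this bound. Summing gives the result.
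\end{proof}

\subsection{Acceleration}
We use the following standard facts, see \cite{Bra,MR} and \cite[Chapter 11]{Bal}.

\begin{lemma}\label{acc}
Let $l<r$, $q=k_{l+1}$ and $\mathcal A=\mathcal A_{q,p}$. Suppose that $f$ is analytic on the infinite sector $|\arg w-d|<\epsilon$, and that $|f(w)|\le|w|^{b-p}\e^{c|w|^\mu}$ there, with $b,c>0$. Then there are $\rho,C>0$, depending only on $p,q,b,c,\epsilon$, such that $\mathcal Af$ is analytic and $|\mathcal Af(w)|\le C|w|^{b-q}$ for
\[
0<|w|<\rho,\qquad|\arg w-d|<\frac\pi{2\mu}+\frac\epsilon2 .
\]
For functions of this kind,
\[
\mathcal A[f\star g]=\mathcal Af\star\mathcal Ag,\qquad\mathcal A\mathcal B_p[x^\beta]=\mathcal B_q[x^\beta],\qquad\mathcal A\big[X^{q-p}[pw^pf]\big]=qw^q\mathcal Af,
\]
where the convolution on the right has level $q$.
\end{lemma}

The three identities are applications of Fubini's theorem, since the kernel of $\mathcal A$ is the Borel transform of level $q$ of $x\mapsto\e^{-(v/x)^p}$. They hold equally for Banach-valued functions and bounded multilinear products.

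\section{Equations in the Borel planes}\label{sec:borel}
Put $\mathcal R[f]:=Kf+\widehat{\mathcal N}[f]$. The Borel transform of \eqref{sys} at the level $p=k_l$ is
\begin{equation}\label{Ep}
X^{k-p}[pw^pf_j]=\omega_jX^{k-p_j}\big[f_j-\mathcal R_j[f]\big]\quad\text{for all }j.
\end{equation}
Cancelling common powers of $X$, we can write this as $f=\Theta[f]$, where
\begin{equation}\label{Theta}
\Theta_j[f]:=\begin{cases}
\widehat{\mathcal N}_j[f]+\omega_j^{-1}X^{p_j-p}[pw^pf_j]&\text{if }p_j>p,\\[2pt]
(1-pw^p/\omega_j)^{-1}\,\widehat{\mathcal N}_j[f]&\text{if }p_j=p,\\[2pt]
\omega_j(pw^p)^{-1}X^{p-p_j}\big[f_j-\mathcal R_j[f]\big]&\text{if }p_j<p .
\end{cases}
\end{equation}
The last line concerns finitely many $j$. It is singular at $w=0$, so we use it only to extend solutions that are already known near the origin.

\subsection{The first level}
\begin{lemma}\label{first}
The series $\mathcal B_{k_1}\widetilde U$ converges near $w=0$ and solves \eqref{Ep} with $p=k_1$.
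\end{lemma}
\begin{proof}
For $p=k_1$, the last line of \eqref{Theta} concerns only indices with $p_j=0$. For these, \eqref{sys} reads $(1+M^{-1}x\partial_x)U_j=(KU+x\mathcal N)_j$. We replace that line by the formula
\[
\Theta_j[f](w)=M\int_0^1t^{M+p-1}\,\mathcal R_j[f](tw)\,dt,
\]
which gives an equivalent equation for power series. Since $W$ is increasing, this integral operator has norm at most $1$.

Consider analytic $\mathcal F$-valued functions on a disc where $p|w|^p\le\frac12\inf_j|\omega_j|$. By Lemmas \ref{norms} and \ref{small}, the modified map has Lipschitz constant at most $\frac12+o(1)$ on the unit ball, and $\Vert\Theta[0]\Vert_\eta=o(1)$, as $\eta\to\infty$. It therefore has a fixed point. The Taylor series of this fixed point is the Borel transform of a solution of \eqref{sys} in $x\mathcal F[[x]]$, which is $\widetilde U$ by uniqueness.
\end{proof}

\subsection{Continuation to infinity}
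\begin{lemma}\label{cont}
Let $p=k_l$ and $d\notin\Sigma_l$. Let $g$ be a bounded analytic $\mathcal F$-valued solution of \eqref{Ep} on a local sector around $d$. Then $g$ extends to an analytic solution $f$ on an infinite sector around $d$, with $\Vert f\Vert_\eta<\infty$ for large $\eta$.
\end{lemma}
\begin{proof}
Choose $\rho,\epsilon>0$ so that $g$ is defined for $0<|w|<2\rho$, $|\arg w-d|<\epsilon$, and so that $[d-\epsilon,d+\epsilon]$ does not meet $\Sigma_l$. On the infinite sector, the arguments of the numbers $w^p/\omega_j$ with $p_j=p$ stay uniformly away from $2\pi\mathbb Z$. The factors $(1-pw^p/\omega_j)^{-1}$ are therefore bounded, uniformly in $j$ and $w$.

Take $w_0$ in the sector with $\rho<|w_0|<2\rho$. On the ray $w=tw_0$, $t>0$, consider the functions $f$ that are continuous except possibly at $t=1$, agree with $g$ for $t\le1$, and satisfy
\[
\Vert f\Vert_\eta\le R:=1+\sup|g|.
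\]
They form a nonempty complete metric space. Send $f$ to the function that equals $g$ for $t\le1$ and $\Theta[f]$ for $t>1$. For $t>1$ we have $|w|^{-p}\le\rho^{-p}$. By Lemmas \ref{norms} and \ref{small}, all three lines of \eqref{Theta} then have norm and Lipschitz constant $o(1)$ as $\eta\to\infty$. For large $\eta$, independent of $w_0$, we obtain a unique fixed point $f^{w_0}$. It solves $f=\Theta[f]$ on the whole ray, because $g$ does so for $t\le1$.

If $w_1$ is another such point on the same ray with $|w_1|>|w_0|$, then $f^{w_1}$ is also a fixed point of the problem for $w_0$. Hence $f^{w_1}=f^{w_0}$, and these functions define a single function $f$ on the infinite sector with $\Vert f\Vert_\eta\le R$.

To see that $f$ is analytic, start the iteration with the function that vanishes for $t>1$. For fixed $t$, the value of each iterate at $tw_0$ is analytic in $w_0$, and the iterates converge uniformly in $w_0$. Thus $w_0\mapsto f(tw_0)$ is analytic for every $t>0$.
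\end{proof}

\subsection{Completing the proof of Theorem \ref{thm1}}
Let $(d_1,\dots,d_r)$ be admissible with $d_l\notin\Sigma_l$, and let $f_1=\mathcal B_{k_1}\widetilde U$. We show by induction that $f_l$ is analytic on a local sector around $d_l$, is $\OO(w^{k-k_l})$ there, and solves \eqref{Ep} with $p=k_l$. For $l=1$ this is Lemma \ref{first}.

Assume the claim for $l$. Then $f_l$ is bounded near $0$, and Lemma \ref{cont} extends it to an infinite sector with growth of order at most $\mu_l$. If $l<r$, Lemma \ref{acc} and admissibility show that $f_{l+1}=\mathcal Af_l$ is analytic and $\OO(w^{k-k_{l+1}})$ on a local sector around $d_{l+1}$. The series \eqref{Nhat} converges in the norm $\Vert\cdot\Vert_\eta$, so by the bound in Lemma \ref{acc} we may accelerate it term by term. The identities of that lemma then carry \eqref{Ep} at level $k_l$ into \eqref{Ep} at level $k_{l+1}$. This completes the induction.

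Thus $\widetilde U$ is multisummable. In the same way, $\mathcal L_k$ carries \eqref{Ep} at level $k$ into \eqref{sys}, so the sum $\mathcal L_kf_r$ solves \eqref{sys}. We return to $\y$ by \eqref{split} and \eqref{blowup}. This involves only bounded linear maps from $\mathcal F$ to the bounded analytic functions on $\T_\xi$, multiplication by powers of $x$, and addition of a polynomial. These operations preserve multisummability and commute with summation.\qed

\subsection{Proof of Corollary \ref{curves}}
We use the reduction to Ramis--Sibuya form proved in \cite{LS}. It gives an analytic map $\pi$, composed of blowups, ramifications and coordinate changes, and a germ $f_*$ tangent to the identity with $\pi\circ f_*=f\circ\pi$, with two properties. First, in coordinates $(x,\y)$,
\[
x\circ f_*=x+\lambda x^{k+1}(1+\psi(x,\y)),\qquad k\ge1,\quad\lambda\ne0,\quad\psi(0)=0 .
\]
Second, the given curve is the image under $\pi$ of a formal invariant curve $\y=\gamma(x)$ of $f_*$. We scale $x$ so that $\lambda$ equals the period $2\pi$.

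Glue a neighborhood of $\{0\}\times\{|\operatorname{Im}\theta|<1\}$ in $\C^{n+1}\times\C$ by $(P,\theta+2\pi)\sim(f_*(P),\theta)$. The result is a complex manifold containing the annulus $\T_1$. By Siu's theorem \cite{Siu} that Stein submanifolds have Stein neighborhoods, we may assume that it is Stein. The vector field $V=\partial_\theta$ and the ideals $(x)$ and $\mathfrak m=(x,\y)$ descend to this manifold. So do the classes of $x+\theta x^{k+1}$ modulo $x^{k+1}\mathfrak m$ and of $\y$ modulo $\mathfrak m^2$. By Cartan's Theorem B, these classes are represented by global analytic functions $\bar x$ and $\bar\y$.

Near $\T_{1/2}$, the functions $(\bar x,\bar\y,\theta)$ are coordinates, and
\[
V\bar x\in\bar x^{k+1}(1+\mathfrak m),\qquad V\bar\y\in\mathfrak m^2,\qquad V\theta=1 .
\]
The formal surface $\y=\gamma(x)$ descends as well, because $\gamma$ is invariant. It is a graph $\bar\y=\ty(\bar x,\theta)$, where $\ty$ solves an equation \eqref{main}, satisfies \eqref{hyp}, and has Floquet exponents $i\mathbb Z$. By Theorem \ref{thm1}, $\ty(\cdot,0)$ is multisummable and all $\Sigma_l$ are discrete. The given curve is the image of $(\bar x,\ty(\bar x,0))$ under an analytic map, and substitution into convergent series preserves multisummability \cite{Bal,MR}.\qed

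\section{Study of the difference}\label{sec:diff}
We now consider \eqref{Keq}, so that $F=x^2(1+xF_0+x^2F_1)$ and $\mathbf G=-x\mathbf A\y+x^2\mathbf G_1$. We start with slightly larger $\chi$ and $\xi$, and shrink them and $\delta$ finitely many times. A function is called \emph{flat} if it is $\OO(x^\beta)$ for every $\beta$, uniformly in $\theta$. Put
\[
\mathcal D:=F(x,\y^+,\theta)\partial_x+\partial_\theta .
\]

\subsection{Normal form for the difference}
We first straighten $\mathcal D$. Append to \eqref{Keq} the scalar equation
\[
F\tau'_x+\tau'_\theta=(1-xF_0)(1+xF_0+x^2F_1)-1 .
\]
Its right-hand side is $\OO(x^2)$, so the extended system again has the form \eqref{Keq}. Lemma \ref{formal}, applied with $\y=\ty$ inserted, gives a formal solution $\widetilde\tau$. Theorem \ref{thm1} gives its sum $\tau=\OO(x)$ on $S^+$. Then
\[
t:=x^{-1}+F_0\log x+\tau(x,\theta)
\]
satisfies $\mathcal Dt=-1$. Since $xt\to1$, Rouch\'e's theorem shows that $(t,\theta)$ are coordinates, and in them $\mathcal D=\partial_\theta-\partial_t$.

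Next, let $\mathbf J^+=-x\mathbf A+\OO(x^2)$ be the matrix \eqref{J} evaluated along $\y^+$. Lemma \ref{averaging} gives $\mathbf T=\mathbf I+\OO(x)$ and $\mathbf B=-x\mathbf A+\OO(x^2)$. By the Poincar\'e--Dulac--Levelt normal form \cite[\S16]{IY}, equation \eqref{avg} has a formal fundamental matrix $(\mathbf I+\OO(x))\mathbf E$, where $\mathbf E=x^{-\mathbf S}x^{-\mathbf N}$ is as in Theorem \ref{thm2}. Multiplying by $\mathbf T$, we obtain a formal solution $\widetilde{\mathbf P}\mathbf E$ of $\mathcal D\mathbf Y=\mathbf J^+\mathbf Y$, where $\widetilde{\mathbf P}=\mathbf I+\OO(x)$ is a power series.

\begin{lemma}
The equation $\mathcal D\mathbf Y=\mathbf J^+\mathbf Y$ has a solution $\mathbf Y=\mathbf P\mathbf E$ on $S^+\times\T_\xi$ with $\mathbf P$ asymptotic to $\widetilde{\mathbf P}$.
\end{lemma}
\begin{proof}
By the Borel--Ritt theorem, there is an analytic $\mathbf P_*$ asymptotic to $\widetilde{\mathbf P}$. The matrices $\mathbf E^{\pm1}$ are bounded by a power of $|x|^{-1}$. Hence $\mathbf Y=\mathbf P_*\mathbf E\mathbf W$ leads to $\mathcal D\mathbf W=\mathbf Z_*\mathbf W$ with $\mathbf Z_*$ flat. The Neumann series for
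\[
\mathbf W(t,\theta)=\mathbf I+\int_0^\infty(\mathbf Z_*\mathbf W)(t+s,\theta-s)\,ds
\]
converges to an analytic solution with $\mathbf W-\mathbf I$ flat. Take $\mathbf P=\mathbf P_*\mathbf E\mathbf W\mathbf E^{-1}$.
\end{proof}

Subtracting the equations for $\y^+$ and $\y^-$ gives
\[
\mathcal D\Delta\y=\overline{\mathbf J}\Delta\y,\qquad\overline{\mathbf J}=\int_0^1\big(\mathbf G'_\y-(\y^-)'_xF'_\y\big)(x,\y^-+s\Delta\y,\theta)\,ds .
\]
Both $\Delta\y$ and $\overline{\mathbf J}-\mathbf J^+$ are flat. Therefore $\mathbf V:=\mathbf Y^{-1}\Delta\y$ satisfies
\begin{equation}\label{Veq}
(\partial_\theta-\partial_t)\mathbf V=\mathbf Z\mathbf V,\qquad\text{with $\mathbf V$ and $\mathbf Z$ flat on }S^\uparrow\times\T_\xi .
\end{equation}

\subsection{Completing the proof of Theorem \ref{thm2}}
On the ray $t=-is$, write $\mathbf V=\sum_\alpha\mathbf V_\alpha(s)\e^{-i\alpha\theta}$. Then \eqref{Veq} becomes
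\[
\mathbf V_\alpha'+\alpha\mathbf V_\alpha=i(\mathbf Z\mathbf V)_\alpha .
\]
Let $v(s)$ and $z(s)$ be the $\mathcal F_0$-norms of $\mathbf V$ and $\mathbf Z$. Both decay faster than any power of $s$. Fix $s_0$ with $\int_{s_0}^\infty z\le\frac12$, and put $v_\nu:=\sum_{\alpha\ge\nu}|\mathbf V_\alpha(s_0)|\e^{\xi\alpha}$.

\begin{lemma}\label{decay}
Let $\nu\in\mathbb N$ and suppose that $v(s)=o(\e^{-(\nu-1)s})$. Then
\begin{equation}\label{vbound}
v(s)\le2v_\nu\e^{-\nu(s-s_0)}\quad\text{for }s\ge s_0,
\end{equation}
and there is $\mathbf c_\nu\in\C^n$ such that $\e^{\nu s}\mathbf V-\mathbf c_\nu\e^{-i\nu\theta}$ is flat on the ray, in the $\mathcal F_0$-norm.
\end{lemma}
\begin{proof}
For $\alpha<\nu$ we have $\e^{\alpha s}\mathbf V_\alpha\to0$, so we integrate these modes from $\infty$. We integrate the others from $s_0$. Summing over $\alpha$ gives
\[
v(s)\le\e^{\nu(s_0-s)}v_\nu+\int_{s_0}^s\e^{\nu(\sigma-s)}zv\,d\sigma+\int_s^\infty\e^{(\nu-1)(\sigma-s)}zv\,d\sigma .
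\]
Let $h_L(s)=\exp((\nu-1)s+\min\{s,L\})$. Both kernels are at most $h_L(\sigma)/h_L(s)$, and $\sup h_Lv$ is finite. Hence $\sup h_Lv\le\e^{\nu s_0}v_\nu+\frac12\sup h_Lv$. Letting $L\to\infty$ gives \eqref{vbound}.

In particular, $\e^{\nu s}zv\le Cz$. Thus $\e^{\nu s}\mathbf V_\nu$ has a limit $\mathbf c_\nu$. The modes $\alpha\le\nu$ contribute at most $C\int_s^\infty z$ to the norm of $\e^{\nu s}\mathbf V-\mathbf c_\nu\e^{-i\nu\theta}$. The modes $\alpha>\nu$ contribute at most $C\e^{-s}+C\int_{s_0}^s\e^{\sigma-s}z\,d\sigma$. All these terms are flat.
\end{proof}

The hypothesis of Lemma \ref{decay} holds for $\nu=1$. If it holds for $\nu$ and $\mathbf c_\nu=0$, then it holds for $\nu+1$.

Suppose that all $\mathbf c_\nu$ vanish. Since $s_0$ is independent of $\nu$, \eqref{vbound} gives $v(s)\le2v_\nu$ for all $s\ge s_0$ and all $\nu$. As $v_\nu\to0$, we get $v\equiv0$. By analyticity, $\Delta\y\equiv0$.

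Otherwise, let $\nu$ be the first index with $\mathbf c:=\mathbf c_\nu\ne0$. The function $\e^{i\nu(t+\theta)}\mathbf V$ solves the differential equation in \eqref{Veq}, and it equals $\mathbf c+\mathbf r$ with $\mathbf r$ flat on the ray. Any point $(a-is,\theta)$ of our domain is joined to $(-is,\theta+a)$ by a characteristic segment of length $\OO(s)$. By Gronwall's inequality, $\mathbf r$ is flat on all of $S^\uparrow\times\T_\xi$. Choose a row vector $\ell$ with $\ell\mathbf c=1$. Then $\Delta\y=\e^{-i\nu(t+\theta)}\mathbf P\mathbf E(\mathbf c+\mathbf r)$ is \eqref{Delta} with
\[
\mathbf R=\e^{-i\nu\tau}\,\mathbf P\,(\mathbf I+\mathbf E\,\mathbf r\ell\,\mathbf E^{-1}).
\]

Finally, if $\Delta\y$ vanishes on both components of $S^+\cap S^-$, then $\y^\pm$ define a bounded analytic function on a punctured disc, and $\ty$ converges. Conversely, the sums of a convergent series coincide.\qed

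\subsection{Two examples}
For $\lambda\in\mathbb N$ and a trigonometric polynomial $g=\sum_{\alpha\ne0}g_\alpha\e^{i\alpha\theta}$, consider
\begin{equation}\label{lin}
x^2u'_x+u'_\theta+\lambda xu=x^2g(\theta).
\end{equation}
The Borel transform $\widehat u_\alpha$ of the $\alpha$th Fourier coefficient satisfies $(w+i\alpha)\widehat u_\alpha'+(1+\lambda)\widehat u_\alpha=g_\alpha$ and $\widehat u_\alpha(0)=0$. Hence
\begin{equation}\label{pole}
\widehat u_\alpha(w)=\frac{g_\alpha}{1+\lambda}\left(1-\Big(\frac{i\alpha}{w+i\alpha}\Big)^{1+\lambda}\right).
\end{equation}
By the residue theorem, $\Delta u=x^{-\lambda}\sum_{\alpha<0}c_\alpha\e^{i\alpha(\theta+1/x)}$ on $S^\uparrow$, where $c_\alpha\ne0$ exactly when $g_\alpha\ne0$.

\begin{proof}[Proof of Proposition \ref{counter}]
Take $\lambda=1$ and $g=\sin2\theta$ in \eqref{lin}, and put $y=hu$ with $h=1+2x^2\cos\theta$. Then
\[
x^2y'_x+y'_\theta+xy=x^2\Big(h\sin2\theta+\frac{4x\cos\theta-2\sin\theta}{h}\,y\Big).
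\]
This equation has the form \eqref{Keq}. It is real-analytic and reversible with respect to $(x,y,\theta)\mapsto(-x,y,-\theta)$. Along $x=ip$ we have $\Delta y=\OO(p^{-1}\e^{-2/p})$, so $\mathbf C_{-1}=0$. The coefficient of $\e^{-i\theta}$ in $\widetilde y$ is $x^2\widetilde u_{-2}$. It diverges, because $\widehat u_{-2}$ has a pole at $w=2i$ by \eqref{pole}.
\end{proof}

\begin{remark}\label{order}
Take $n=2$, $F_0=F_1=0$, $\mathbf A=\operatorname{diag}(2,1)$ and $\mathbf G_1=(\cos\theta,y^1)$. The first component solves \eqref{lin}, so $\Delta y^1=cx^{-2}\e^{-i(\theta+1/x)}$ with $c\ne0$. Integrating the second equation gives
\[
\Delta y^2=x^{-1}(c\log x+c')\,\e^{-i(\theta+1/x)}.
\]
Thus $\e^{1/p}p^{\mathbf A}\Delta\y(ip,\theta)$ is unbounded as $p\to0$, whereas the formula of \cite[Theorem 1.2]{K} would give it a limit. For $n=1$ that formula agrees with \eqref{Delta}.
\end{remark}

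\appendix
\section{Formal series solutions}
\begin{lemma}\label{formal}
Let $F=x^{k+1}f$ and $\mathbf G=x^k\mathbf g$, where $f$ and $\mathbf g$ are formal power series in $(x,\y)$ with coefficients analytic on $\T_\zeta$. Suppose that $f(0,0,\theta)=c$ is constant and that $\langle\mathbf g(0,0,\cdot)\rangle=0$. Put $\mathbf A=-\langle\mathbf g'_\y(0,0,\cdot)\rangle$. If $c\beta+\mathbf A$ is invertible for all $\beta\in\mathbb N$, then \eqref{main} has exactly one formal solution.
\end{lemma}
\begin{proof}
The terms of order at most $k$ give $\mathbf a_\beta'=0$ for $\beta<k$ and $\mathbf a_k'=\mathbf g(0,0,\theta)$. For $\beta\ge1$, the terms of order $\beta+k$ give
\[
\mathbf a'_{\beta+k}+\big(c\beta-\mathbf g'_\y(0,0,\theta)\big)\mathbf a_\beta=\text{an expression in }\mathbf a_1,\dots,\mathbf a_{\beta-1}.
\]
At this stage $\mathbf a_\beta-\langle\mathbf a_\beta\rangle$ is already known. The mean of the equation determines $\langle\mathbf a_\beta\rangle$, since $c\beta+\mathbf A$ is invertible. The rest of the equation determines $\mathbf a_{\beta+k}-\langle\mathbf a_{\beta+k}\rangle$.
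\end{proof}
\end{document}
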